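\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}

\begin{document}

\begin{center}
{\Large\bf Rim Hooks and the spt-Crank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm\noindent{\bf Abstract.}
Let $N_S(m,n)$ be the net number of $S$-partitions of $n$ with spt-crank $m$, in the sense of Andrews, Garvan and Liang. Chen, Ji and Zang proved that $N_S(m,n)$ counts the doubly marked partitions of $n$ with spt-crank $m$. By a separate argument, they matched doubly marked partitions with the marked partitions counted by $spt(n)$. In this paper, both theorems are derived from one bijection, which turns the longest columns of a marked partition into rim hooks. The bijection preserves two statistics, and this reduces the interpretation of $N_S(m,n)$ to a single application of the $q$-binomial theorem. It also gives an explicit formula for an spt-crank on marked partitions.

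\section{Introduction}

The function $spt(n)$ of Andrews \cite{A08} is the total number of smallest parts in the partitions of $n$. Among its arithmetic properties are the congruences
\begin{equation}\label{cong}
spt(5n+4)\equiv 0\pmod 5,\qquad spt(7n+5)\equiv 0\pmod 7.
\end{equation}
Combinatorial explanations of \eqref{cong} have been studied by Andrews, Garvan and Liang \cite{AGL}, Andrews, Dyson and Rhoades \cite{ADR}, Chen, Ji and Zang \cite{CJZ}, and Li, Lin and Zang \cite{LLZ}; see also the survey of Chen \cite{Chen}. The purpose of this paper is to give a short common proof of the two main theorems of \cite{CJZ}.

We begin with notation and background. For a partition $\lambda$, write $|\lambda|$ for its weight, $\ell(\lambda)$ for its number of parts, $\lambda'$ for its conjugate and $D(\lambda)$ for the side of its Durfee square. We put $\lambda_i=0$ for $i>\ell(\lambda)$. As in \cite{ADR,CJZ}, a \emph{marked partition} is a pair $(\mu,p)$ such that $\mu_p$ is a smallest part of the partition $\mu$. Thus $n$ has $spt(n)$ marked partitions.

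An \emph{$S$-partition} \cite{AGL} is a triple of partitions $(\pi_1,\pi_2,\pi_3)$ in which $\pi_1$ is nonempty with distinct parts, and no part of $\pi_2$ or $\pi_3$ is less than the smallest part of $\pi_1$. It has weight $|\pi_1|+|\pi_2|+|\pi_3|$, sign $(-1)^{\ell(\pi_1)-1}$ and spt-crank $\ell(\pi_2)-\ell(\pi_3)$. The number $N_S(m,n)$ is the sum of the signs of the $S$-partitions with weight $n$ and spt-crank $m$. Sorting by the smallest part $j$ of $\pi_1$, we may restate this definition as
\begin{equation}\label{gf-S}
\sum_{n\ge1}\sum_{m\in\mathbb Z}N_S(m,n)z^mq^n
=\sum_{j\ge1}\frac{q^j(q^{j+1};q)_\infty}{(zq^j;q)_\infty(q^j/z;q)_\infty},
\end{equation}
where $(x;q)_n=\prod_{0\le i<n}(1-xq^i)$. Our generating functions are formal power series in $q$ whose coefficients are Laurent polynomials in $z$.

The interest of these numbers comes from the following refinement of \eqref{cong}, which we need only for the application at the end of Section 4.

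\begin{thm}[Andrews, Garvan and Liang \cite{AGL}]\label{thm-AGL}
Let $(r,N)$ be $(5,5n+4)$ or $(7,7n+5)$, where $n\ge0$. For every integer $i$,
\[
\sum_{m\equiv i\ ({\rm mod}\ r)}N_S(m,N)=\frac{spt(N)}{r}.
\]
\end{thm}

Andrews, Garvan and Liang also proved that $N_S(m,n)\ge0$ and asked what these numbers count. Another proof of nonnegativity is due to Dyson \cite{Dyson}. Andrews, Dyson and Rhoades \cite{ADR} asked for a statistic on marked partitions that explains \eqref{cong}.

Chen, Ji and Zang \cite{CJZ} answered both questions by introducing doubly marked partitions. Their interpretation of $N_S(m,n)$ starts from double sum expansions in \cite{AGL}, one for $m\ge0$ and one for $m<0$, in which nonnegativity is already visible. They encode doubly marked partitions as pairs of partitions, characterize these pairs by Dyson's rank-sets, and recover the double sums by dissecting Ferrers diagrams. Their bijection with marked partitions is an independent construction, in which an auxiliary injection is applied until a doubly marked partition appears. We know of no other proofs of these results. The survey \cite{Chen} follows \cite{CJZ}, and the same bijection is used in \cite{LLZ}.

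We take the two theorems in the opposite order, so that one yields the other. In Section 2 we construct a new bijection that preserves a pair of statistics. In Section 3 we use it to reach the defining series \eqref{gf-S} directly. The only result quoted in these proofs is the $q$-binomial theorem \cite[Theorem 2.1]{A76},
\begin{equation}\label{qbin}
\sum_{i\ge0}\frac{(x;q)_i}{(q;q)_i}\,w^i=\frac{(xw;q)_\infty}{(w;q)_\infty}.
\end{equation}
In particular, the nonnegativity of $N_S(m,n)$ is a consequence of the argument. In Section 4 we read off an spt-crank defined directly on marked partitions, as requested in \cite{CJZ,Chen}.

Some of the ingredients are borrowed. Treating the columns from one mark to the other as a block, and locating this block by a Durfee dissection, are ideas of \cite{CJZ}. Durfee rectangles go back to Gordon and Houten \cite{GH}. The map $\rho$ of Section 2 is the addition of a rim hook familiar from quantum Schubert calculus; see Bertram, Ciocan-Fontanine and Fulton \cite{BCF} and Postnikov \cite{Post}. Successive removal of rim hooks also occurs in a partition bijection of Shin and Zeng \cite{SZ}.

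\section{A bijection for doubly marked partitions}

In this section, we recall the definition of Chen, Ji and Zang and prove a refined form of their correspondence \cite[Theorem 3.1]{CJZ}.

\begin{defi}[\cite{CJZ}]
A doubly marked partition of $n$ is a triple $(\lambda,s,t)$, where $\lambda$ is a partition of $n$ and the column indices $s$ and $t$ satisfy
\[
1\le s\le D(\lambda),\qquad s\le t\le\lambda_1,\qquad \lambda'_s=\lambda'_t.
\]
\end{defi}

Note that $s\le D(\lambda)$ is equivalent to $s\le\lambda'_s$. To objects of both kinds we attach a \emph{type} $(a,g)$, with $a\ge0$ and $g\ge1$, as follows:
\[
\begin{array}{lll}
a=p-1, & g=\ell(\mu)-p+1 & \text{for a marked partition }(\mu,p),\\[3pt]
a=\lambda_1-(t-s+1), & g=\lambda'_s-s+1 & \text{for a doubly marked }(\lambda,s,t).
\end{array}
\]

\begin{thm}\label{thm-bij}
There is an explicit bijection $\Phi$ from the marked partitions of $n$ onto the doubly marked partitions of $n$ which preserves the type.
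\end{thm}

The construction rests on the following observation.

\begin{lem}\label{lem-rho}
Fix integers $k\ge1$ and $d,h\ge0$. Define $\rho\colon\mathbb Z^k\to\mathbb Z^k$ by
\begin{equation}\label{rho}
\rho(v_1,\ldots,v_k)=(v_k+d+1,\ v_1+1,\ \ldots,\ v_{k-1}+1),
\end{equation}
and let
\begin{align*}
A&=\{v\in\mathbb Z^k \mid h+d\ge v_1\ge\cdots\ge v_k\ge h\},\\
B&=\{u\in\mathbb Z^k \mid u_1\ge\cdots\ge u_k\ge u_1-d>h\}.
\end{align*}
Then $(v,j)\mapsto\rho^j(v)$ is a bijection from $A\times\{1,2,\ldots\}$ onto $B$.
\end{lem}

\begin{proof}
The map $\rho$ is invertible, and it shifts cyclically the $k$ numbers
\[
v_1-v_2,\quad\ldots,\quad v_{k-1}-v_k,\quad v_k-v_1+d.
\]
So it permutes the set $X$ of vectors for which these numbers are all nonnegative. This set contains $A$ and $B$.

For $v\in X$, the first entry of $\rho(v)$ is $v_k+d+1>v_1$. Hence, along each orbit in $X$, the first entry increases strictly from $-\infty$ to $+\infty$. It follows that the orbit has exactly one element $v$ with $v_1\le h+d<v_k+d+1$, that is, exactly one element of $A$. The elements of $B$ in this orbit are those with first entry greater than $h+d$, namely $\rho(v),\rho^2(v),\ldots$.
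\end{proof}

\noindent{\it The map $\Phi$:} Let $(\mu,p)$ be a marked partition of type $(a,g)$, and let $j=\mu_p$. Remove the first $j$ rows of $\mu'$, each of length $a+g$, to obtain
\[
\nu=(\mu'_{j+1},\mu'_{j+2},\ldots).
\]
Let $h$ be the width of the $g$-Durfee rectangle of $\nu$, that is, the largest $h\ge0$ with $\nu_{g+h}\ge h$. We have $h\le\nu_1\le a$. Put
\begin{equation}\label{kd}
k=g+h,\qquad d=a-h,
\end{equation}
and define $\Phi(\mu,p)=(\lambda,s,t)$, where
\[
\lambda=\bigl(\rho^j(\nu_1,\ldots,\nu_k),\ \nu_{k+1},\ \nu_{k+2},\ \ldots\bigr),\qquad s=h+1,\qquad t=\lambda_1-d.
\]

For example, $((7,6,4,2,2,2),5)$ has type $(4,2)$. Here $j=2$, $\nu=(3,3,2,2,1)$, $h=2$, $k=4$ and $d=2$. Two applications of $\rho$ give
\[
(3,3,2,2)\mapsto(5,4,4,3)\mapsto(6,6,5,5),
\]
so the image is $((6,6,5,5,1),3,4)$. As Figure \ref{fig} shows, each row removed from $\mu'$ returns as a rim hook running through the first $k$ rows.

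\begin{figure}[ht]
\[
\mu'=\begin{array}{cccccc}
2&2&2&2&2&2\\
1&1&1&1&1&1\\
\bullet&\bullet&\bullet\\
\bullet&\bullet&\bullet\\
\bullet&\bullet\\
\bullet&\bullet\\
\bullet
\end{array}
\qquad\longmapsto\qquad
\lambda=\begin{array}{cccccc}
&&s&t\\
\bullet&\bullet&\bullet&1&1&2\\
\bullet&\bullet&\bullet&1&2&2\\
\bullet&\bullet&1&1&2\\
\bullet&\bullet&1&2&2\\
\bullet
\end{array}
\]
\caption{Two rows become two rim hooks.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm-bij}]
Fix a type $(a,g)$. We classify the marked partitions of this type by the number $h$ above, and the doubly marked ones by $h=s-1$. In both cases $0\le h\le a$. Fix such an $h$, define $k$ and $d$ by \eqref{kd}, and let $\Gamma$ be the set of partitions with no part greater than $h$.

Marked partitions of type $(a,g)$ correspond bijectively, through $\mu'=((a+g)^j,\nu)$, to the pairs $(j,\nu)$ in which $j\ge1$ and $\nu$ is a partition with $\nu_1\le a=h+d$. The $g$-Durfee rectangle of $\nu$ has width $h$ if and only if $\nu_k\ge h\ge\nu_{k+1}$. So the marked partitions in our class are given by
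\[
j\ge1,\qquad \nu=(v,\gamma),\qquad v\in A,\quad\gamma\in\Gamma.
\]

A doubly marked partition with $s=h+1$ has type $(a,g)$ if and only if $\lambda'_s=k$ and $t=\lambda_1-d$. These equations already imply $s\le\lambda'_s$ and $t\le\lambda_1$. Hence the conditions on $\lambda$ are just $s\le t$ and $\lambda'_s=\lambda'_t=k$, which in terms of rows read
\[
\lambda_k\ge\lambda_1-d>h\ge\lambda_{k+1}.
\]
So the doubly marked partitions in our class are given by
\[
\lambda=(u,\gamma),\qquad u\in B,\quad\gamma\in\Gamma.
\]

In these coordinates $\Phi$ keeps $\gamma$ and sends $(v,j)$ to $u=\rho^j(v)$. By Lemma \ref{lem-rho}, it is a bijection between the two classes. Since $\rho$ raises the sum of the entries by $k+d=a+g$, we have $|\lambda|=|\nu|+j(a+g)=|\mu|$.
\end{proof}

\section{Doubly marked partitions and $N_S(m,n)$}

In this section, we deduce the interpretation of $N_S(m,n)$ in \cite[Theorem 2.3]{CJZ} from Theorem \ref{thm-bij}.

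\begin{defi}[\cite{CJZ}]
A doubly marked partition $(\lambda,s,t)$ has spt-crank
\[
c(\lambda,s,t)=g-\lambda_g+t-s,\qquad\text{where } g=\lambda'_s-s+1.
\]
\end{defi}

For example, the doubly marked partition in Figure \ref{fig} has $g=2$ and spt-crank $2-6+4-3=-3$.

\begin{thm}[Chen, Ji and Zang]\label{thm-main}
For all $m\in\mathbb Z$ and $n\ge1$, exactly $N_S(m,n)$ doubly marked partitions of $n$ have spt-crank $m$.
\end{thm}

\begin{proof}
Fix $g\ge1$, and let $Q_g$ be the set of doubly marked partitions, of any weight, whose type is $(a,g)$ for some $a$. A marked partition of type $(a,g)$ with smallest part $j$ consists of $a$ parts that are at least $j$, followed by $g$ parts equal to $j$. Thus Theorem \ref{thm-bij} gives
\begin{equation}\label{gf-a}
\sum_{Q_g}z^{-a}q^{|\lambda|}=\sum_{j\ge1}\frac{q^{jg}}{(q^j/z;q)_\infty}.
\end{equation}

We next pass from $a$ to the spt-crank $c$. Call a column \emph{short} if its height is less than $g$. Since $\lambda'_t=\lambda'_s\ge g$, the short columns lie to the right of column $t$ and play no role in the conditions defining $Q_g$. So each element of $Q_g$ arises uniquely from an element without short columns by appending an arbitrary multiset of columns of heights $1,\ldots,g-1$. When there are no short columns, $\lambda_g=\lambda_1$ and hence $c=g-1-a$. Each appended column raises $a$ by one and leaves $c$ unchanged. Writing $E_g$ for the sum of $z^{-a}q^{|\lambda|}$ over the elements without short columns, we obtain
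\begin{equation}\label{short}
\sum_{Q_g}z^{-a}q^{|\lambda|}=\frac{E_g}{(q/z;q)_{g-1}},\qquad
\sum_{Q_g}z^{c}q^{|\lambda|}=\frac{z^{g-1}E_g}{(q;q)_{g-1}}.
\end{equation}

Now eliminate $E_g$, insert \eqref{gf-a}, and sum over $g$:
\begin{align*}
\sum_{g\ge1}\sum_{Q_g}z^cq^{|\lambda|}
&=\sum_{j\ge1}\frac{q^j}{(q^j/z;q)_\infty}\sum_{g\ge1}\frac{(q/z;q)_{g-1}}{(q;q)_{g-1}}\,(zq^j)^{g-1}\\[3pt]
&=\sum_{j\ge1}\frac{q^j}{(q^j/z;q)_\infty}\cdot\frac{(q^{j+1};q)_\infty}{(zq^j;q)_\infty}.
\end{align*}
The last step is \eqref{qbin} with $x=q/z$ and $w=zq^j$. The result is the series \eqref{gf-S}, and the theorem follows on comparing coefficients of $z^mq^n$.
\end{proof}

\section{The spt-crank of a marked partition}

Both theorems of \cite{CJZ} have now been proved. In this section, we record a by-product: the powers of $\rho$ have a closed form, so the spt-crank of $\Phi(\mu,p)$ can be written down from $(\mu,p)$.

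\begin{defi}
Let $(\mu,p)$ be a marked partition with $\ell$ parts and smallest part $j$. Put $g=\ell-p+1$, and let $k\ge g$ be the largest integer with $\mu'_{j+k}\ge k-g$. Define $(b_i)_{i\in\mathbb Z}$ by
\[
b_i=\mu'_{j+i}-i\quad(1\le i\le k),\qquad b_{i-k}=b_i+\ell\quad(i\in\mathbb Z).
\]
The spt-crank of $(\mu,p)$ is
\[
c(\mu,p)=b_{1-j}-b_{g-j}-p+1.
\]
\end{defi}

For $((7,6,4,2,2,2),5)$, we find $(b_1,b_2,b_3,b_4)=(2,1,-1,-2)$, so the spt-crank is $b_{-1}-b_0-4=5-4-4=-3$.

\begin{thm}\label{thm-direct}
We have $c(\mu,p)=c(\Phi(\mu,p))$. Consequently, exactly $N_S(m,n)$ marked partitions of $n$ have spt-crank $m$.
\end{thm}

\begin{proof}
The numbers $j$, $g$ and $k$ are those used to construct $(\lambda,s,t)=\Phi(\mu,p)$, and $k+d=\ell$. By \eqref{rho} and induction on $e\ge0$, the $i$th entry of $\rho^e(\nu_1,\ldots,\nu_k)$ is $b_{i-e}+i$. In particular, $\lambda_i-i=b_{i-j}$ for $1\le i\le k$. Since $\Phi$ preserves $a$, we also have $t-s=\lambda_1-p$. Therefore
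\[
c(\lambda,s,t)=(\lambda_1-1)-(\lambda_g-g)-p+1=b_{1-j}-b_{g-j}-p+1.
\]
The second assertion follows from Theorems \ref{thm-bij} and \ref{thm-main}.
\end{proof}

By Theorems \ref{thm-AGL} and \ref{thm-direct}, the residue of $c(\mu,p)$ modulo $5$ splits the marked partitions of $5n+4$ into five classes of equal size. Likewise, its residue modulo $7$ splits those of $7n+5$ into seven classes of equal size. Tables \ref{t4} and \ref{t5} display the first instances. They also show that $\Phi$ differs from the bijection of \cite{CJZ}, which sends $((4),1)$ to $((1,1,1,1),1,1)$.

\begin{table}[ht]
\small
\[
\begin{array}{c|c|c|c|c}
(\mu,p)&(a,g)&\Phi(\mu,p)&c&c\bmod 5\\ \hline
((4),1)&(0,1)&((4),1,4)&0&0\\
((3,1),2)&(1,1)&((2,2),2,2)&-1&4\\
((2,2),1)&(0,2)&((2,2),1,2)&1&1\\
((2,2),2)&(1,1)&((4),1,3)&-1&4\\
((2,1,1),2)&(1,2)&((2,2),1,1)&0&0\\
((2,1,1),3)&(2,1)&((4),1,2)&-2&3\\
((1,1,1,1),1)&(0,4)&((1,1,1,1),1,1)&3&3\\
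((1,1,1,1),2)&(1,3)&((2,1,1),1,1)&2&2\\
((1,1,1,1),3)&(2,2)&((3,1),1,1)&1&1\\
((1,1,1,1),4)&(3,1)&((4),1,1)&-3&2
\end{array}
\]
\caption{The marked partitions of $4$.}\label{t4}
\end{table}

\begin{table}[ht]
\small
\[
\begin{array}{c|c|c|c|c}
(\mu,p)&(a,g)&\Phi(\mu,p)&c&c\bmod 7\\ \hline
((5),1)&(0,1)&((5),1,5)&0&0\\
((4,1),2)&(1,1)&((2,2,1),2,2)&-1&6\\
((3,2),2)&(1,1)&((5),1,4)&-1&6\\
((3,1,1),2)&(1,2)&((3,2),1,2)&1&1\\
((3,1,1),3)&(2,1)&((3,2),2,2)&-2&5\\
((2,2,1),3)&(2,1)&((5),1,3)&-2&5\\
((2,1,1,1),2)&(1,3)&((2,2,1),1,1)&2&2\\
((2,1,1,1),3)&(2,2)&((3,2),1,1)&0&0\\
((2,1,1,1),4)&(3,1)&((5),1,2)&-3&4\\
((1,1,1,1,1),1)&(0,5)&((1,1,1,1,1),1,1)&4&4\\
((1,1,1,1,1),2)&(1,4)&((2,1,1,1),1,1)&3&3\\
((1,1,1,1,1),3)&(2,3)&((3,1,1),1,1)&2&2\\
((1,1,1,1,1),4)&(3,2)&((4,1),1,1)&1&1\\
((1,1,1,1,1),5)&(4,1)&((5),1,1)&-4&3
\end{array}
\]
\caption{The marked partitions of $5$.}\label{t5}
\end{table}

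\clearpage
\end{document}
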